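# Vanishing Crossover Scale of the Spin Stiffness in the XX Chain with Integrability Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-temperature spin stiffness, or mean squared level velocity, of the XX chain perturbed by Ising couplings $J_1$ and $J_2$ between first and second neighbors. We prove that arbitrarily weak couplings remove a fixed fraction of the stiffness once the length $N$ exceeds a constant times $(J_1^2+J_2^2)^{-1}$. At $J_1=0$ the corresponding crossover scale of the integrability-breaking coupling $J_2$ therefore vanishes at least as fast as $N^{-1/2}$. The proof establishes the golden rule for the spin current, with an error bound that remains uniform up to the relaxation time, although the golden-rule rate of a single fermion diverges. The distribution of level spacings is not treated.

## I. Introduction

Integrable and chaotic quantum systems are distinguished by the spacings of their levels and by the response of the levels to a flux. The mean squared level velocity determines the high-temperature stiffness, or Drude weight, which measures ballistic transport [1]. It is natural to ask how large a perturbation must be before these quantities depart from their integrable values.

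Rabson, Narozhny and Millis [2] examined this question numerically for the XXZ chain with a second-neighbor Ising term. Their data suggested that every crossover scale vanishes with increasing length. At the XX point they found a sharp reduction of the stiffness at very small coupling, but could not decide whether it survives in the infinite chain. Later work on related models fitted the crossover to $N^{-3}$ [3], distinguished classes of perturbations [4], and proposed a description in terms of delocalization in Fock space [5]. Current relaxation rates have been computed in perturbation theory [6]. All these results are numerical or heuristic.

The rigorous results address other aspects of the problem. Quasilocal charges bound the stiffness of the integrable chain from below [7]. Local charges can be excluded in chains with second-neighbor couplings [8], but this gives no upper bound on the stiffness. For weakly interacting fermions, golden-rule damping has recently been proved for the one-particle correlator in four or more dimensions, at short kinetic times [9]. In one dimension the one-particle rate diverges, and Young, Lloyd and von Keyserlingk [10] predict a logarithmically enhanced damping. They note that the divergent processes do not change velocities, and leave open whether the logarithm affects transport.

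In this paper we prove that the crossover scale of the level velocities vanishes at the XX point of the model of Ref. [2]. We also show that the current begins to relax at the golden-rule rate, with no logarithm. To our knowledge neither statement has been proved before.

We first define the model and state the results. We then derive an estimate for nearly conserved operators that loses a logarithm, and remove the loss for operators built from pairs of fermions. The relaxation of the current and the bound on the stiffness follow.

## II. The model

On a ring of $N$ spins $1/2$ with flux $\phi$, let

$$
H=\frac12\sum_r\left(e^{i\phi/N}S_r^+S_{r+1}^-+\text{h.c.}\right)+\sum_r\left(J_1S^z_rS^z_{r+1}+J_2S^z_rS^z_{r+2}\right).
$$

We write $H=H_0+\lambda V$, with $\lambda=(J_1^2+J_2^2)^{1/2}\le1$. Label the levels analytically in $\phi$ and set

$$
d_N(\phi)=\frac{8N}{2^N}\sum_n\left(\frac{\partial E_n}{\partial\phi}\right)^2 .
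$$

At $\phi=0$ this is the infinite-temperature stiffness of Ref. [2], divided by its value at $\lambda=0$.

The current is $I=N\partial_\phi H$, and its autocorrelation is $\Phi_N(t)=(8/N)\,\mathrm{tr}[I(t)I]$, where tr is the normalized trace. One has $\Phi_N(0)=1$. By the Hellmann–Feynman theorem, $d_N$ is the time average of $\Phi_N$.

We use the Lieb–Robinson bound [11]: deleting all couplings farther than $r$ from a local operator changes its evolution by at most $Ce^{-c(r-v|t|)}$ in norm. Since the flux can be gauged away on a segment, $\Phi_N$ has a limit $\Phi$ independent of $\phi$, and

$$
|\Phi_N(t)-\Phi(t)|\le Ce^{-c_1N}\qquad(|t|\le c_1N). \tag{1}
$$

Write $\Phi(t)=\int e^{i\omega t}d\nu(\omega)$, where $\nu$ is an even probability measure. The weight that has relaxed by the time $1/\epsilon$ is

$$
R(\epsilon)=\int\frac{\omega^2\,d\nu(\omega)}{\omega^2+\epsilon^2}=1-\epsilon\int_0^\infty e^{-\epsilon t}\Phi(t)\,dt .
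$$

**Theorem 1.** There is an absolute constant $C$ such that, for $0<\lambda^2\le\epsilon\le1$,

$$
\left|R(\epsilon)-\frac{\Gamma}{\epsilon}\right|\le C\left[\lambda^2+\left(\frac{\lambda^2}{\epsilon}\right)^{3/2}\right],
$$

where $\Gamma$ is the positive definite form

$$
\Gamma=\frac{256}{\pi^2}\left(\frac{J_1^2}{45}-\frac{8J_1J_2}{315}+\frac{16J_2^2}{525}\right).
$$

**Theorem 2.** There are absolute constants $c_0,C_0,\lambda_0>0$ such that

$$
d_N(\phi)\le1-c_0
$$

for every $\phi$, whenever $0<\lambda\le\lambda_0$ and $N\lambda^2\ge C_0$. At $J_1=0$, let $J_2^*(N)$ be the infimum of the $J_2>0$ for which the flux average of $d_N$ is at most $1-c_0$. Then, for all large $N$,

$$
0<J_2^*(N)\le(C_0/N)^{1/2}.
$$

Below, $C$ denotes an absolute constant and $C_m$ a constant bounded by $Cm^C$. Both may change from line to line.

## III. Operator expansion

On the infinite chain, write the Jordan–Wigner fermions as $c_r=i^r(a_r+ib_r)/2$, with two flavors of Majorana operators. Then

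$$
H_0=\frac i4\sum_r(a_ra_{r+1}+b_rb_{r+1}),\qquad S_r^z=\frac i2a_rb_r,\qquad I=-\frac i4\sum_r(a_rb_{r+1}+a_{r+1}b_r).
$$

Translation-invariant sums of products of $m=2,4,\dots$ distinct Majorana operators span a Hilbert space $\bigoplus_m\mathcal H_m$. Its scalar product is the trace per site. By the Lieb–Robinson bound the dynamics is a unitary group $e^{it\mathcal L}$ on this space; see Ref. [12] for the general construction. The measure $\nu$ is the spectral measure of $\mathcal L$ in the unit vector $\hat I=\sqrt8\,I\in\mathcal H_2$.

A term of $V$ fails to commute with a product only if they share one or three factors. Hence

$$
\mathcal L=\mathcal L_0+\lambda(A^++A^-),
$$

where $\mathcal L_0$ preserves $m$, and the mutually adjoint operators $A^\pm$ change it by $\pm2$. A product overlaps $O(m)$ terms of $V$, so $A^\pm$ have norm at most $Cm$ on $\mathcal H_m$. In particular, $\mathcal H_m$ lies in the domain of $\mathcal L$.

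We describe operators by *tensors*. A tensor $F$ is a square-integrable function of $m$ legs, each with a flavor and a momentum $q_j$, subject to $\sum q_j=0$ modulo $2\pi$. Its antisymmetrization defines $[F]\in\mathcal H_m$, normalized so that $\|[F]\|\le\|F\|$, with equality for antisymmetric $F$. In this notation $\mathcal L_0$ multiplies by $\Omega=\sum_j\sin q_j$, and

$$
A^+[F]=c_m\sum_j[B_jF],\qquad A^-[G]=c_m'\sum_T\pm[B_T^*G], \tag{2}
$$

with $c_m,c_m'\le Cm$.

The map $B_j$ replaces leg $j$ by three legs of the same total momentum and multiplies by a vertex $w$. The vertex is the kernel of the commutator of $V$ with one Majorana operator. It is a trigonometric polynomial, antisymmetric in the three legs. The adjoint $B_T^*$ acts on a triple $T$ of legs. It integrates against $\bar w$ over the *fiber* on which the total momentum $q$ of $T$ and all other legs are fixed.

We estimate each flavor component separately. Two legs of any triple have the same flavor. Write their momenta as $x/2\pm z$, with $|x|\le\pi$, so that the third momentum is $q-x$. Antisymmetry gives $|w|\le C|\sin z|$. The energy of the triple is $2\sin(x/2)\cos z+\sin(q-x)$, and so

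$$
\int dz\,|w|\,\mathbf 1(|\Omega|\le\omega)\le C\min(1,\omega/|x|). \tag{3}
$$

This remains true if a constant is added to $\Omega$.

Until Sec. V we fix $\lambda^2\le\epsilon\le6^{-200}$ and put $\ell=\ln(1/\epsilon)$. Integrating (3) over $x$ gives, for $\omega\ge\epsilon$,

$$
\|\mathbf 1(|\Omega|\le\omega)B_j\|^2\le C\omega\ell,\qquad \|B_T^*\mathbf 1(|\Omega|\le\omega)\|^2\le C\omega\ell. \tag{4}
$$

These are smoothing estimates of Kato's type [13]. We extend them to the interacting chain by a hierarchy in $m$. Resolvent hierarchies graded by degree are familiar from stochastic lattice gases [14]; here we close the hierarchy by changing the frequency at each step.

Let $\Pi$ project onto the degrees $m\ge4$. Fix any $\Psi$ in the domain of $\mathcal L$ with

$$
\|\Pi\Psi\|\le1,\qquad\|\Pi\mathcal L\Psi\|\le\epsilon . \tag{5}
$$

For tensors with $m\ge4$ legs, define the seminorm

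$$
y(F)=\epsilon^{-1/2}|\langle\Psi,A^+[F]\rangle|\le C_m\epsilon^{-1/2}\|F\|.
$$

Let $U$ have $m+2$ legs, let $K\ge1$, and put $G=(\Omega+iK\epsilon)^{-1}U$. Then $[U]=(\mathcal L+iK\epsilon)[G]-\lambda(A^-+A^+)[G]$. Pairing with $\Psi$ and using $\lambda\le\epsilon^{1/2}$, we find

$$
\epsilon^{-1/2}|\langle\Psi,[U]\rangle|\le2K\epsilon^{1/2}\|G\|+\|A^-[G]\|+\epsilon^{1/2}y(G). \tag{6}
$$

We shall twice use the following fact. For fixed $\beta<1$,

$$
1\le Z_m\le C_m\epsilon^{-1/2}\ \text{ and }\ Z_m\le C_mZ_{m+2}^{\beta}\ \text{ for all } m\quad\Longrightarrow\quad Z_m\le C_m. \tag{7}
$$

Indeed, $k$ iterations give $Z_m\le Z_{m+2k}^{\beta^k}\prod_{j<k}C_{m+2j}^{\beta^j}$. The first factor tends to one, and the product converges to a number bounded by a power of $m$.

**Lemma 1.** For every tensor with $m\ge4$ legs, $y(F)\le C_m\ell^2\|F\|$.

*Proof.* Let $Y_m$ be the supremum of $y(F)$ over $\|F\|\le1$, and take $U=B_jF$. Split the range of $|\Omega|$ into dyadic shells. By (4), $\|G\|\le C(\ell/K\epsilon)^{1/2}$. Each of the at most $C_m\ell$ shells contributes at most $C\ell$ to $\|B_T^*G\|$. Thus (2) and (6) give

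$$
Y_m\le C_m\left[(K\ell)^{1/2}+\ell^2+(\ell/K)^{1/2}Y_{m+2}\right].
$$

Set $Z_m=1+Y_m/\ell^2$ and choose $K=\ell^2Z_{m+2}$. Then $Z_m\le C_mZ_{m+2}^{1/2}$, and (7) applies. ∎

## IV. Paired operators

The logarithm in (4) reflects the divergence discussed in Ref. [10]. We must remove it to reach times of order $\lambda^{-2}$. We do so for products of slowly modulated bilinears, a class that the hierarchy approximately preserves.

Group the legs in pairs with momenta $\kappa_j/2\pm p_j$, where $|\kappa_j|\le\pi$. A pair has energy $2\sin(\kappa_j/2)\cos p_j$. For $3\le L\le1/\epsilon$, let $P_L$ be the orthogonal projection onto tensors that

- vanish unless all $|\kappa_j|\le L\epsilon$, and
- are trigonometric polynomials of degree at most $L$ in each $p_j$.

Suppose now that $m\ge2$ and

$$
F=P_LF,\qquad\|F\|\le1,\qquad m+4\le L\le\epsilon^{-1/200},\qquad1\le K\le L. \tag{8}
$$

We may take $F$ antisymmetric within each pair. Let $U$ be $(B_1+B_2)F$, antisymmetrized in the four legs that replace the first pair. We call these legs the *block* and the others *spectators*. After relabeling pairs, $A^+[F]$ is $c_m$ times a sum of $m/2$ terms of the form $[U]$. Put $G=(\Omega+iK\epsilon)^{-1}U$.

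**Lemma 2.** Under the conditions (8):

(a) $\|G\|\le C(\ln L/K\epsilon)^{1/2}$.

(b) $G$ is a sum of three disjointly supported tensors $G^\tau$, one for each pairing $\tau$ of the block. With that pairing,

$$
\|(1-P_{\Lambda^3})G^\tau\|\le C\Lambda^{-1/32}\epsilon^{-1/2}\qquad(L^{64}\le\Lambda\le\epsilon^{-1/3}).
$$

(c) $\|A^-[G]\|\le C_m\ln^2L$.

*Proof.* Fix the spectators. This fixes the total momentum $\kappa$ of the first pair, and $F$ becomes a flavor matrix $f(p)$ with $f(-p)=-f(p)^{\mathsf T}$. Let $|f|$ be its $L^2$ norm in $p$. Then $\sup|f(p)|\le CL^{1/2}|f|$ and $\sup|f'(p)|\le CL^{3/2}|f|$. If $w_i$ is the vertex on the three block legs other than $i$, then

$$
|U|\le C\sum_{i=1}^4|w_i|\,|f(\kappa/2-q_i)|. \tag{9}
$$

Put $k_i=q_i-\kappa/4$ and $\Omega_0=\sum_{i=1}^4\sin k_i$. Associate with the three pairings the numbers

$$
s_1=\left|\sin\tfrac{k_2+k_3}2\right|,\qquad s_2=\left|\sin\tfrac{k_1+k_3}2\right|,\qquad s_3=\left|\sin\tfrac{k_1+k_2}2\right|.
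$$

Let $\sigma$ be their minimum and $\mu$ their median. Since $\sum k_i=0$,

$$
|\Omega_0|=4s_1s_2s_3,\qquad|\Omega-\Omega_0|\le L^2\epsilon . \tag{10}
$$

*The cancellation.* Let $U_0(k)$ be the expression for $U$ at $\kappa=0$, with the same $f$. It is proportional to the kernel of the commutator of $V$ with the bilinear $[f]$. This commutator acts on the kernel of $V$ by applying the flavor matrix $f$ to each leg in turn.

If $\mu=0$, the four momenta are $k,k,-k,-k$ in some order. Two legs of equal momentum are antisymmetric in flavor, so the matrix acts on them through its trace. The total factor is $\operatorname{Tr}f(k)+\operatorname{Tr}f(-k)=0$. Hence $U_0$ vanishes on $\{\mu=0\}$.

Every point lies within $C\mu$ of this set. The bound on $f'$ therefore gives

$$
|U|\le CL^{3/2}\rho\,|f|,\qquad\rho=\mu+L\epsilon . \tag{11}
$$

*Weight near resonance.* Consider a fiber inside the block, and define $x,z$ using the momenta $k_i$. One of the $s_\tau$ equals $|\sin(x/2)|$. By (10), on the set $|\Omega_0|\le\omega$ we have

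$$
\mu\le|x|+C\min(1,\omega/|x|)^{1/2}.
$$

Inequality (3) holds for $\Omega_0$ as well. Inserting this bound and using $(L\epsilon)^{1/2}\ell\le C$, we obtain

$$
\int dx\,dz\,|w|\,\rho^{1/2}\,\mathbf 1(|\Omega_0|\le\omega)\le C\omega\qquad(\omega\ge\epsilon). \tag{12}
$$

Estimate one factor of $|U|^2$ by (9) and the other by (11). Since $|\Omega|\le\omega$ implies $|\Omega_0|\le2L^2\omega$, Eq. (12) gives

$$
\|\mathbf 1(|\Omega|\le\omega,\ \mu\le\delta)\,U\|^2\le CL^4(\delta+L\epsilon)^{1/2}\omega . \tag{13}
$$

Take $\delta=L^{-8}$, so that the right side is at most $C\omega$. Where instead $\mu>\delta$ and $|\Omega|\le\omega$, Eq. (10) shows that each $s_\tau$ is either at most $L^{18}\omega$ or greater than $L^{-8}$. On each fiber, in the variables $q_i$, this forces $|x|\le CL^{18}\omega$ or $|x|\ge L^{-8}$. Integrating (3) over these two ranges and using (9), we conclude that

$$
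\|\mathbf 1(|\Omega|\le\omega)\,U\|^2\le C\omega\ln L\qquad(\omega\ge\epsilon). \tag{14}
$$

Summation over dyadic shells proves (a).

*Unpaired configurations.* Let $L^{64}\le\Lambda\le1/\epsilon$. If $\sigma>\Lambda\epsilon$, then by (10) either $|\Omega|\ge\Lambda^{1/2}\epsilon/2$ or $\mu\le\Lambda^{-1/4}$. Sum (14) over shells in the first case and (13) in the second. The result is

$$
\|\mathbf 1(\sigma>\Lambda\epsilon\ \text{ or }\ \mu\le\Lambda^{-1/4})\,G\|\le CL^2\Lambda^{-1/16}\epsilon^{-1/2}. \tag{15}
$$

*Proof of (b).* Let $G^\tau$ be the restriction of $G$ to the set where $s_\tau$ is smallest, and let $\tilde G=\mathbf 1(s_\tau\le\Lambda\epsilon)G$. These tensors differ only where $\sigma>\Lambda\epsilon$ or $\mu\le\Lambda\epsilon$. As $\Lambda\le\epsilon^{-1/3}$, Eq. (15) bounds their difference by $C\Lambda^{-1/32}\epsilon^{-1/2}$.

In the pairing $\tau$, all pair momenta on the support of $\tilde G$ are at most $4\Lambda\epsilon$. Hence $|\partial\Omega/\partial p_j|\le4\Lambda\epsilon$ there. The cutoff does not depend on any $p_j$, and it restricts the block to a set of measure $C\Lambda\epsilon$. The bounds on $f$ and $f'$, together with $\|\partial F/\partial p_j\|\le L$ for spectators, give

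$$
\|\partial\tilde G/\partial p_j\|\le C\epsilon^{-1}(\Lambda\epsilon)^{1/2}\left(L^{3/2}+\Lambda L^{1/2}\right)\le C\Lambda^2\epsilon^{-1/2}.
$$

There are at most $L$ pairs. Discarding the Fourier modes above $\Lambda^3$ therefore costs at most $CL^{1/2}\Lambda^{-1}\epsilon^{-1/2}$. This proves (b).

*Proof of (c): low frequencies.* By (2) it suffices to bound $[B_T^*G]$ for each triple $T$. Put $\omega_*=L^4\epsilon$. Fix a smooth even function $0\le\theta\le1$ that vanishes on $[-\frac12,\frac12]$ and equals one outside $[-1,1]$. Write $G_>=\theta(\Omega/\omega_*)G$ and $G_<=G-G_>$.

Suppose a tensor $X$ is supported where $|\Omega|\le\omega$ and, in some fixed pairing, all pair momenta are at most $4\Lambda\epsilon$. We claim that, for $\omega\ge\epsilon$ and $\Lambda\ge2$,

$$
\|B_T^*X\|^2\le C\omega\ln\Lambda\,\|X\|^2. \tag{16}
$$

Consider the leg of $T$ with momentum $q-x$. If its partner lies outside $T$, then $x$ is confined to an arc of length $8\Lambda\epsilon$ on each fiber. If its partner lies in $T$, then $z$ is so confined for each $x$. In both cases (3) bounds the integral of $|w|^2$ over the support in the fiber by $C\omega\ln(2+\Lambda\epsilon/\omega)$. The Cauchy–Schwarz inequality gives (16).

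Set $\Lambda_k=L^{64\cdot2^k}$. Divide $G_<$ according to the smallest $s_\tau$ and the size of $\sigma$. The part with $\sigma\le\Lambda_0\epsilon$ occupies $O(\ln L)$ dyadic shells in $|\Omega|$. By (14) and (16), each shell contributes at most $C\ln L$.

By (15) and (16), the part with $\Lambda_k\epsilon<\sigma\le\Lambda_{k+1}\epsilon$ contributes at most $CL^4\Lambda_k^{-1/16}(\ln\Lambda_{k+1})^{1/2}$. These terms sum to $O(\ln^{1/2}L)$. Thus $\|B_T^*G_<\|\le C\ln^2L$.

*Proof of (c): high frequencies.* If $T$ contains a spectator, the bound on that spectator's pair momentum restricts each fiber to measure $CL\epsilon$. By (14),

$$
\|B_T^*G_>\|^2\le CL\epsilon\,\|G_>\|^2\le CL\epsilon\,\frac{\ln L}{\omega_*}\le C.
$$

Otherwise we may take $T=\{1,2,3\}$. The result is again a pair, with $q_4=\kappa/2-p$. Define

$$
k'=(q_1-\kappa/6,\ q_2-\kappa/6,\ q_3-\kappa/6,\ -p),\qquad h(u)=\theta(u/\omega_*)/u .
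$$

We make two replacements in the fiber integral.

First replace $\theta(\Omega/\omega_*)/(\Omega+iK\epsilon)$ by $h(\Omega_0(k'))$. The difference vanishes for $|\Omega_0(k)|<\omega_*/4$, and is $O(L^2\epsilon/\Omega_0(k)^2)$ elsewhere. By (11) and (12), summed over shells, the error is at most $CL^{7/2}\epsilon|f|/\omega_*\le C|f|$.

Next replace $\bar wU$ by $\bar w(k')U_0(k')$. Since $|h|\le C/\omega_*$, the error is at most $CL^{5/2}\epsilon|f|/\omega_*\le C|f|$.

After antisymmetrization in the pair, what remains is a multiple of the kernel of $A^-h(\mathcal L_0)A^+[f]$. This vanishes by symmetry. The reflection $(a_r,b_r)\mapsto(a_{-r},b_{-r})$ preserves $V$ and reverses $H_0$. Since $h$ is odd, the reflection anticommutes with $A^-h(\mathcal L_0)A^+$.

On $\mathcal H_2$ the reflection equals $+1$ on flavor-antisymmetric kernels and $-1$ on flavor-symmetric ones. These two subspaces share no irreducible representation of the flavor group $O(2)$, which preserves both $H_0$ and $V$. So $A^-h(\mathcal L_0)A^+$ preserves each subspace and also commutes with the reflection. It is therefore zero on $\mathcal H_2$, which proves (c). ∎

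**Lemma 3.** If $m\ge4$, $3\le L\le1/\epsilon$ and $F=P_LF$, then $y(F)\le C_m\ln^2L\,\|F\|$.

*Proof.* Let $Z_m$ be one plus the supremum of $y(F)/\ln^2L$ over all such $L$ and $F$ with $\|F\|\le1$.

Assume (8) first, and let $k_*$ be the largest index with $\Lambda_{k_*}\le\epsilon^{-1/3}$. Decompose each $G^\tau$ using the nested projections $P_{\Lambda_0^3},\dots,P_{\Lambda_{k_*}^3}$. Bound the first piece by Lemma 2(a), and the successive differences by Lemma 2(b). Since $\Lambda_{k_*}>\epsilon^{-1/6}$, the remainder has norm at most $C\epsilon^{1/192-1/2}$, and we apply Lemma 1 to it. This gives

$$
\begin{aligned}
\epsilon^{1/2}y(G)&\le CZ_{m+2}\Big[K^{-1/2}\ln^{5/2}L+\sum_k\Lambda_k^{-1/32}\ln^2\Lambda_{k+1}\Big]+C_m\ell^2\epsilon^{1/192}\\
&\le CZ_{m+2}K^{-1/2}\ln^{5/2}L+C_m .
\end{aligned}\tag{17}
$$

This estimate also holds for $m=2$. For $m\ge4$, Eq. (6) and Lemma 2 now yield

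$$
y(F)\le C_m\left[(K\ln L)^{1/2}+\ln^2L+Z_{m+2}K^{-1/2}\ln^{5/2}L\right]. \tag{18}
$$

Given any $F=P_{L_0}F$ of unit norm, choose $K=Z_{m+2}\ln^2L_0$ and $L=\max(L_0,K,m+4)$. If $L\le\epsilon^{-1/200}$, then (8) holds, and so does (18). Otherwise $\ell<200\ln L$, and (18) follows from Lemma 1.

Since $\ln L\le C_m(1+\ln Z_{m+2})\ln L_0$, we obtain

$$
Z_m\le C_mZ_{m+2}^{1/2}(1+\ln Z_{m+2})^{5/2}\le C_mZ_{m+2}^{2/3}.
$$

The lemma follows from (7). ∎

## V. Relaxation of the current

We now prove Theorem 1. For $\epsilon>6^{-200}$ it is immediate, because $R\le\|\mathcal L\hat I\|^2/\epsilon^2\le C\lambda^2$. For smaller $\epsilon$, take

$$
\Psi=-i\epsilon(\mathcal L-i\epsilon)^{-1}\hat I .
$$

The spectral theorem gives

$$
\|\Psi-\hat I\|^2=R=1-\operatorname{Re}\langle\Psi,\hat I\rangle,\qquad\mathcal L\Psi=i\epsilon(\Psi-\hat I).
$$

Since $\Pi\hat I=0$, the vector $\Psi/\sqrt R$ satisfies (5).

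Let $u=A^+\hat I$ and $\chi=(\mathcal L_0+i\epsilon)^{-1}u$. The kernel of $\hat I$ satisfies (8) with $m=2$, $L=6$ and $K=1$. Lemma 2(c), Eq. (17) and Lemma 3 therefore give

$$
\|A^-\chi\|\le C,\qquad|\langle\Psi,A^+\chi\rangle|\le C\sqrt R. \tag{19}
$$

As $\mathcal L\hat I=\lambda u$, we have the identity

$$
(\mathcal L+i\epsilon)(\hat I-\lambda\chi)=i\epsilon\hat I-\lambda^2(A^-+A^+)\chi .
$$

The scalar product of $\Psi$ with the left side equals $i\epsilon$. Hence

$$
1-\langle\Psi,\hat I\rangle=\frac{i\lambda^2}{\epsilon}\langle\Psi,(A^-+A^+)\chi\rangle .
$$

Take real parts, replace $\Psi$ by $\hat I$ in the term containing $A^-$, and use (19). We find

$$
\left|R-\frac{\Gamma_\epsilon}\epsilon\right|\le C\frac{\lambda^2}{\epsilon}\sqrt R,\qquad\Gamma_\epsilon=\lambda^2\Big\langle u,\frac{\epsilon}{\mathcal L_0^2+\epsilon^2}u\Big\rangle . \tag{20}
$$

It remains to compute $\Gamma_\epsilon$, which is easiest for the original fermions. The collision $Q/2\pm p\to Q/2\pm p'$ has the antisymmetrized amplitude

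$$
W=4(J_1\sin p\sin p'+J_2\sin2p\sin2p').
$$

With $\xi=\cos p-\cos p'$, it changes the energy by $2\xi\cos(Q/2)$ and the current by $2\xi\sin(Q/2)$, up to signs. A product of four distinct fermion operators has squared norm $1/16$. Counting unordered pairs gives a factor $1/4$, and normalizing the current gives a factor 8. Thus

$$
\Gamma_\epsilon=\frac18\left\langle W^2\frac{4\epsilon\,\xi^2\sin^2(Q/2)}{4\xi^2\cos^2(Q/2)+\epsilon^2}\right\rangle_{Q,p,p'}=\frac18\left\langle W^2\left(\sqrt{4\xi^2+\epsilon^2}-\epsilon\right)\right\rangle_{p,p'},
$$

where the brackets denote uniform averages. It follows that $\Gamma_\epsilon=\Gamma+O(\lambda^2\epsilon)$, with

$$
\Gamma=\frac4{\pi^2}\int_{-1}^1\!\int_{-1}^1\sqrt{(1-v^2)(1-v'^2)}\;(J_1+4J_2vv')^2\,|v-v'|\,dv\,dv'.
$$

The integrals with $1$, $vv'$ and $(vv')^2$ in place of the squared factor equal $64/45$, $-64/315$ and $64/525$. This gives the stated form, which is positive definite.

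Finally, (20) and $R\le1$ give $R\le C\lambda^2/\epsilon$. Substituting this bound back into (20) proves Theorem 1. ∎

The theorem also determines the decay in real time:

$$
\frac{1-\Phi(t)}{\Gamma t}\longrightarrow1\qquad\text{as } t\to\infty\ \text{ and }\ \lambda^2t\to0 . \tag{21}
$$

To see this, let $\nu_t$ be the image of $(t/\Gamma)\omega^2d\nu$ under $s=\omega t$. For every $a>0$,

$$
\int\frac{d\nu_t(s)}{s^2+a^2}=\frac{R(a/t)}{\Gamma t}\longrightarrow\frac1a .
$$

By the continuity theorem for Stieltjes transforms, $d\nu_t/(1+s^2)$ converges weakly to $ds/[\pi(1+s^2)]$. The left side of (21) equals $\int s^{-2}(1-\cos s)\,d\nu_t$, which therefore tends to one.

## VI. Spin stiffness and level velocities

We turn to Theorem 2. Take $\epsilon=s\lambda^2$ in Theorem 1. The main term is at least a positive constant times $1/s$, whereas the error is $C(\lambda^2+s^{-3/2})$. We can therefore fix $s$, then $c_0>0$, and then $\lambda_0$, so that

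$$
R(s\lambda^2)\ge2c_0\qquad(0<\lambda\le\lambda_0).
$$

In particular, the Drude weight of the infinite chain satisfies $\nu(\{0\})\le1-2c_0$. It equals one at $\lambda=0$.

On the ring, $\Phi_N$ is a sum of cosines with nonnegative weights, and $d_N$ is the weight at zero frequency. Together with (1), this gives

$$
d_N\le\epsilon\int_0^\infty e^{-\epsilon t}\Phi_N(t)\,dt\le1-2c_0+Ce^{-c_1N}+2e^{-c_1sN\lambda^2}.
$$

For $N\lambda^2\ge C_0$ with $C_0$ large, the right side is at most $1-c_0$. This proves the first assertion and the upper bound on $J_2^*$.

To show that $J_2^*>0$, note that

$$
H_0(\phi)=\cos(\phi/N)H_0(0)+\sin(\phi/N)I(0),
$$

and that $H_0(0)$ commutes with $I(0)$. For all but finitely many $\phi\in[0,2\pi]$, distinct joint eigenvalues of these two operators give distinct energies. The current is then constant on each eigenspace of $H_0(\phi)$, so $d_N(\phi)\to1$ as $\lambda\to0$ at fixed $N$. By dominated convergence the flux average also tends to one. Theorem 2 follows. ∎

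## VII. Discussion

The limits of weak coupling and long chains do not commute. At fixed length and $J_1=0$, the flux-averaged stiffness returns to its free value as $J_2\to0$. If the length is sent to infinity first, it stays below that value by a fixed amount. This proves the conjectured vanishing of the crossover scale [2] for the mean squared level velocity at the XX point, averaged over the whole spectrum. It also shows that the stiffness of the infinite chain is discontinuous there. Equation (21) shows that the logarithm of Ref. [10] is absent from the initial relaxation of the current.

A bound valid for all directions in the $(J_1,J_2)$ plane cannot assert complete loss of the stiffness. On the integrable line $J_2=0$, at $J_1=\cos(\pi l/m)$ with coprime $l$ and $m$, Prosen and Ilievski [7] obtained

$$
\nu(\{0\})\ge\frac{\sin^2(\pi l/m)}{\sin^2(\pi/m)}\left(1-\frac m{2\pi}\sin\frac{2\pi}m\right).
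$$

The right side tends to $2/3$ as $m\to\infty$ with $l/m\to1/2$. A finite reduction of the stiffness is therefore not, by itself, evidence of chaos.

Our results fall short of the full conjecture of Ref. [2]. We have not shown that the remaining stiffness vanishes for $J_2\ne0$, and we have not treated $J_2\to0$ at fixed nonzero $J_1$. The exponent $1/2$ gives only an upper bound on $J_2^*$, and numerical work [3] suggests a smaller scale. Wigner–Dyson spacings involve times exponentially long in $N$, and their derivation for this chain remains open.
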